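\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\g{{\mathfrak g}}
\def\f{\varphi}
\def\e{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tot}{Tot}

\title{Small Contractions of Symplectic $4$-folds\\ with Singularities of Order Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}\quad A small contraction of a symplectic 4-fold whose
singular points are of type $\C^4/\pm1$ has one of four local forms. Three are
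toric hyperk\"ahler, and the fourth comes from the Lie algebra $\g_2$.

\tableofcontents

\section{Introduction}

\begin{defn}
A {\em half-point} is a singular point whose analytic germ is $\C^4/\pm1$. A
{\em symplectic 4-fold with half-points} is a normal complex algebraic variety of
dimension 4 which has no other singularities and carries a closed nondegenerate
regular 2-form on its smooth locus. It is allowed to be smooth.
\end{defn}

Half-points are the simplest terminal symplectic singularities. Neither a crepant
modification nor a deformation removes them. They are the singularities of the
Nikulin orbifolds and of several other compact examples, see \cite{Fujiki,MT}.

\begin{defn}
A {\em small contraction} is a projective birational morphism $\f:X\to Y$ onto a
normal variety which contracts no divisor. The {\em rank} of a point $y\in Y$ is
the rank of the class group of the analytic germ $(Y,y)$.
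\end{defn}

Wierzba and Wi\'sniewski \cite{WW} proved that a smooth symplectic 4-fold has only
one kind of small contraction: locally it contracts the zero section of
$T^*\P^2$. With half-points there are others.

\medskip\noindent{\bf Example 1.}
Let $v_1,\dots,v_l\in\Z^2$, $l\ge3$, be primitive and pairwise linearly
independent. They define a homomorphism $(\C^*)^l\to(\C^*)^2$. Its kernel $T$ acts
on $T^*\C^l$, with coordinates $x_i,y_i$ and moment map $\mu$. Put
$Y(v)=\mu^{-1}(0)/\!/T$. Its coordinate ring is also the ring of functions on the
cotangent bundle of the smooth toric surface whose fan consists of the rays
through the $v_i$.

For a general character $\theta$ of $T$ the GIT quotient gives a small
contraction $X_\theta\to Y(v)$, and the vertex has rank $l-2$. For each pair $i<j$
the variety $X_\theta$ has a cyclic quotient point of order $|\det(v_i,v_j)|$.
Elsewhere it is smooth; see \cite{BD,N4}. We set
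\begin{gather*}
Y_1=Y\big((1,0),(0,1),(-1,-1)\big),\qquad Y_2=Y\big((1,0),(0,1),(-1,-2)\big),\\
Y_3=Y\big((1,0),(0,1),(1,1),(1,-1)\big).
\end{gather*}
Over $Y_1$ and $Y_2$ we get $T^*\P^2$ and the orbifold cotangent bundle
$T^*\P(1,1,2)$. For $Y_3$ the general characters fall into eight chambers. Each
$X_\theta$ then has one half-point, and its exceptional locus consists of three
toric surfaces, two of which are $\P^2$ and $\P(1,1,2)$.

\medskip\noindent{\bf Example 2.}
Let $M$ be the six-dimensional closure of the minimal nilpotent orbit of $\g_2$.
The coroot of a long root defines a $\C^*$-action on $M$, with moment map $\mu$,
and a grading $\g_2=\bigoplus_{i=-2}^2\g(i)$. Here $\g(0)=\mathfrak{gl}_2$, the
spaces $\g(\pm1)$ consist of binary cubics, and $\g(\pm2)$ are lines. Put
$$Y_4=\mu^{-1}(0)/\!/\C^*,\qquad
X_\pm=\{m\in\mu^{-1}(0):(m_{\pm1},m_{\pm2})\ne0\}/\C^*.$$
Nonzero nilpotent elements of $\g(0)$ are short root vectors, so $M\cap\g(0)=0$.
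Thus the only nontrivial stabilizer on $M\setminus0$ is $\pm1$. It occurs along
the nilpotent cone of the long root $\mathfrak{sl}_2$, which meets $\mu^{-1}(0)$
in $\g(2)\cup\g(-2)$. Hence $X_+$ is a symplectic 4-fold with exactly one
half-point.

The exceptional locus of $X_+\to Y_4$ comes from $M\cap(\g(1)\oplus\g(2))$, which
is the product of $\g(2)$ and the cone over the twisted cubic. So it is an
irreducible surface of Picard number one, the contraction is small, and the rank
is one. In the chart $\C^4$ at the half-point this surface is the cone over the
twisted cubic. The same holds for $X_-$. Circle reductions of $M$ were studied in
3-Sasakian geometry by Boyer, Galicki and Piccinni \cite{BGP}.

\medskip
Our main result says that the list is complete.

\begin{thm}\label{main}
Let $\f:X\to Y$ be a small contraction of a symplectic 4-fold with half-points,
and let $y\in Y$ be a point with a fibre of positive dimension. Then $(Y,y)$ is
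analytically isomorphic to the vertex of exactly one of $Y_1,Y_2,Y_3,Y_4$. Near
the fibre, $\f$ is one of the contractions of Examples 1 and 2. In particular the
rank of $y$ is at most two, and $\f^{-1}(y)$ contains at most one singular point
of $X$.
\end{thm}

For smooth $X$ only $Y_1$ remains, which is \cite[Thm.~1.1]{WW}. We do not use that
theorem. By Kawamata \cite{Ka}, a birational map between projective
$\Q$-factorial terminal minimal models is a composition of flops. So we obtain the
following.

\begin{cor}
A birational map between projective symplectic 4-folds with half-points is a
composition of flops which are locally of the form
$X_\theta\dashrightarrow X_{-\theta}$ over $Y_1$, $Y_2$, $Y_3$ or $Y_4$.
\end{cor}

The last sentence of Theorem \ref{main} fails as soon as points of order three are
admitted. For instance, the six positive roots of $G_2$ give in Example 1 a
contraction of rank four with several singular points, all of order at most three.
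One would like a classification for all isolated quotient singularities, or for
$\C^{2n}/\pm1$ in every dimension. We prove neither.

Section 2 replaces $Y$ by a cone and describes the open Bia\l ynicki-Birula cell
$U$ of $X$. The cone is determined by $U$ and by the divisors in $X\setminus U$.
In Section 3 we first determine these divisors when $U$ has a single fixed point.
This is done by counting zeros of functions on Legendrian curves, and it leads to
the three cones of rank one. We then treat rank two, using two explicit families
of rational curves. Finally we exclude rank three.

Earlier extensions of \cite{WW} keep $X$ smooth and raise the dimension. For
isolated singularities the expected answer $T^*\P^n$ was stated by Cho, Miyaoka and
Shepherd-Barron \cite{CMSB}. It was proved for cones of weight one by Brion and Fu
\cite{BF}, and in general by D.~Li and Y.~Li \cite{LL}. Like \cite{LL}, we rely on
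Odaka's recent theorem on hyperk\"ahler cones \cite{Od}, which builds on
\cite{NO,XZ}. The use of the open cell goes back to Kaledin and Fu, see \cite{Fu}.
The arguments of \cite{WW,CMSB,LL} start from minimal rational curves on the
exceptional components. Here such curves may pass through singular points, and we
do not use their deformation theory.

\section{Preliminaries}

\subsection{Cones and their models}

Let $\f:X\to Y$ be as in Theorem \ref{main}. A terminal symplectic variety is
smooth in codimension three \cite{N1}. So $Y$ has isolated singularities, and $\f$
is an isomorphism over its smooth locus.

\begin{defn}
In this paper a {\em cone} is an affine variety $Y=\Spec R$, where
$R=\bigoplus_{k\ge0}R_k$ and $R_0=\C$, with a symplectic form $\sigma$ of weight 2,
which is the target of a nontrivial small contraction of a symplectic 4-fold with
half-points. It is {\em balanced} if $R_1=0$ and the identity component $G$ of its
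group of graded symplectic automorphisms is reductive.
\end{defn}

The action of $\C^*$ need not be effective. Elements of $R_2$ are Hamiltonians of
one-parameter subgroups of $G$. We use reductivity only in the following form: in
a balanced cone, $R_2$ has no nonzero $G$-invariant subspace whose Hamiltonian
vector fields commute and are locally nilpotent.

\begin{prop}\label{balanced}
The germ $(Y,y)$ is isomorphic to the vertex of a balanced cone.
\end{prop}

\begin{proof}
By \cite[Cor.~1.3]{Od}, every symplectic singularity is analytically the vertex of
an affine hyperk\"ahler cone. For an isolated singularity the dilations define an
integral grading in which $\sigma$ has weight 2, see \cite[Prop.~2.1]{LL}. A
nonzero function of weight one would force the link to be a round sphere, by the
Lichnerowicz--Obata theorem \cite{GMSY}. So $R_1=0$.

Matsushima's theorem, applied to the K\"ahler--Einstein orbifold of
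$\C^*$-orbits, shows that the group of all graded automorphisms is reductive. The
cone is not $\Q$-factorial, so it is not flat. By Gallot's theorem it is
irreducible, with holonomy $Sp(2)$. Holomorphic 2-forms of weight 2 are parallel
\cite[Thm.~1.1]{Od}, hence multiples of $\sigma$. Thus the stabilizer of $\sigma$
is the kernel of a character of a reductive group.
\end{proof}

Let $Y$ be a cone. Since its singularity is rational, $\Cl(Y)$ is also the class
group of the analytic germ at the vertex \cite{Fl}. For $\theta\in\Cl(Y)_\Q$ put
$X_\theta=\Proj\bigoplus_kH^0(Y,k\theta)$. By \cite{BCHM} this is a small
modification of $Y$, and $\Cl(Y)_\Q$ is divided into finitely many polyhedral
chambers whose interiors give the $\Q$-factorial $X_\theta$. We call these the
{\em models} of $Y$. Both $\C^*$ and $G$ act on every $X_\theta$. A small
contraction is recovered from the class of a relatively ample divisor, so the germ
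of $\f$ is that of a model.

\begin{prop}[{Namikawa \cite[Cor.~25 and 31]{N2}}]\label{same}
All models of a cone have the same singularities. In particular they have only
half-points.
\end{prop}

We write $E$ for the exceptional locus of a model $X$. Smallness will be used as
follows.

\begin{lem}\label{finite}
Only finitely many irreducible $\C^*$-invariant surfaces in $X$ contain a curve on
which all functions of $R$ are constant. This applies to every invariant surface
on which each $R_k$ restricts to a space of dimension at most one.
\end{lem}

\begin{proof}
If the curve is not an orbit closure, its translates sweep out the surface, which
is then a component of $E$. A surface as in the second sentence has image of
dimension at most one in $Y$, so it too is a component of $E$. These are the cases
meant in the statement: throughout, the curve is understood not to be an orbit
closure.
\end{proof}

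We shall also meet gradings which are not balanced.

\begin{lem}\label{toric}
Suppose the vertex of a cone $Y$ is isomorphic to that of $Y_i$, $i\le3$. Then $Y$
is isomorphic, as a graded symplectic variety, to $Y_i$ with a grading in which the
coordinates $x_j,y_j$ have some weights $c_j,2-c_j$.
\end{lem}

\begin{proof}
The torus $(\C^*)^l/T$ and the scaling of the $y_j$ give a three-dimensional torus
of automorphisms of $Y_i$. It is maximal. Otherwise the models would be toric
varieties, and the normal bundle $\Omega^1$ of $\P^2$ or $\P(1,1,2)$ would split.
Maximal reductive subgroups of the automorphism group of an algebraic germ are
conjugate \cite{HM}. So the given $\C^*$-action is conjugate into this torus, and
we get an isomorphism of graded rings. Finally, homogeneous symplectic forms on a
cone differ by a graded automorphism \cite[Thm.~3.1]{N3}.
\end{proof}

\subsection{The open cell}

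Let $X$ be a model, regarded as an orbifold, and let $\vartheta$ be the contraction
of $\sigma$ with the Euler field. At a fixed point there are homogeneous Darboux
coordinates, whose weights form two pairs with sum 2. The weights are all integers
or, possibly at a half-point, all in $\frac12+\Z$.

We use the Bia\l ynicki-Birula decomposition; see \cite{AHR} for orbifolds. Exactly
one fixed component $F$, the {\em source}, has no negative weight. Its attracting
set $U$ is open and is an orbifold affine bundle $\pi:U\to F$. The orbit space of
$Y\setminus0$ is log Fano, so $Y$, and hence $F$, is rationally connected
\cite{Zh}. With $V=\C^4$, there are five types of $U$:
\begin{itemize}
\item[(a)] $U=V$, with weights $1,1,1,1$;
\item[(b)] $U=V/\pm1$, with weights $1,1,1,1$;
\item[(c)] $U=V/\pm1$, with weights $\frac12,\frac12,\frac32,\frac32$;
\item[(d)] $F$ is $\P^1$ with some orbifold points of order two, and the weights
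are $0,2,1,1$;
\item[(e)] $F$ is a rational surface with $A_1$ points, and $U=T^*F$.
\end{itemize}

In type (d) let $\cE$ be the weight one part of the normal bundle of $F$. It is
symplectic of rank two, so we identify it with the sheaf of functions of weight
one. Take a local orbifold coordinate $t$ on $F$ and a symplectic frame $z_1,z_2$
of $\cE$. Since $\vartheta$ has weight 2 and vanishes on the Euler field,
\begin{equation}\label{liouville}
\vartheta=-2\xi\,dt+z_1dz_2-z_2dz_1
\end{equation}
for a unique function $\xi$ of weight 2. Then $t,\xi,z_1,z_2$ are coordinates. So
$U$ is determined functorially by $(F,\cE)$, compare \cite{Ro}. The same argument
gives $U=T^*F$ in type (e).

The local groups act on $\cE$ by $-1$. So a twist of $\cE$ is an ordinary bundle
on $\P^1$, and
$$\cE=N\oplus N^{-1},\qquad U=T^*\Tot(N),\qquad \deg N\ge0.$$
In fact $\deg N>0$. Otherwise a finite cover of $U$ is $T^*\tilde F\times\C^2$, and
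complete curves sweep out a threefold in $X$.

The prime divisors $D_1,\dots,D_r$ in $X\setminus U$ are called {\em boundary
divisors}. They are $G$-invariant. As $U$ has no nonconstant units, we have
\begin{equation}\label{ring}
R=\{f\in\C[U]:\ord_{D_i}f\ge0\text{ for all }i\},\qquad
\operatorname{rank}\Cl(Y)=\rho(F)+r.
\end{equation}

\subsection{Changing the model}

\begin{lem}\label{delete}
Let $\Theta$ be an effective divisor on a model $X$. Then
$\Spec\C[X\setminus\Theta]$ has a projective small modification which has only
half-points and contains $X\setminus\Theta$. In particular, deleting some boundary
divisors gives a cone with the same open cell and the remaining boundary divisors,
as long as the rank stays positive.
\end{lem}

\begin{proof}
The variety in question is the affine open subset $X_\Theta\setminus\Theta$ of
$X_\Theta$. Take its preimage in the model $X_{\Theta+\delta H}$, with $H$ a
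general ample class on $X$ and $\delta>0$ small, and apply \ref{same}. If $\Theta$
is disjoint from $U$, then $\C[X\setminus\Theta]\subset\C[U]$ is positively graded.
\end{proof}

\begin{lem}\label{newcell}
Let $U'$ be of type (a), (b) or (c). Suppose that the complement of a subset of
codimension two in $U'$ embeds equivariantly as an open subset of $X$. Then $U'$ is
the open cell of some model.
\end{lem}

\begin{proof}
The divisors which miss this open subset span $\Cl(Y)_\Q$. If $\Theta$ is a general
positive combination of them, then $X_\Theta$ is a model and
$X_\Theta\setminus\Theta=\Spec\C[U']=U'$.
\end{proof}

\begin{lem}\label{cross}
Suppose $\dim F>0$. Then each boundary divisor has a point as its centre on $F$.
\begin{itemize}
\item[(i)] If $F$ is a surface and $r>0$, some model has as its source a surface of
Picard number $\rho(F)+1$.
\item[(ii)] If $F$ is a curve and $D_1,\dots,D_s$ have distinct centres
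$b_1,\dots,b_s$, some model has an open cell $U'$ of type (d) which agrees with $U$
away from the $b_i$ and whose fibre over $b_i$ is an open part of $D_i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$ be a general very ample divisor on $F$. Put
$\theta=\overline{\pi^*A}+\sum t_iD_i$. The section ring of $\theta$ has
nonnegative weights. Its part of weight zero consists of the $f\in H^0(F,kA)$ with
$\ord_{D_i}f\ge-kt_i$. For small $t_i$, the source of $X_\theta$ is the Proj of this
part, and the open cell is the locus where these sections do not all vanish.

For $t_i=0$ the open cell is an affine morphism $U_0\to F$, and it meets every
$D_i$. The singularities of $U_0$ are isolated. The birational morphism $U\to U_0$
preserves $\sigma$, so it is an open embedding over the complement of finitely many
points of $F$. Its image there is invariant and contains the fixed points, so it is
everything. Hence the $D_i$ lie over points.

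Now take the class of $A$ and the small numbers $t_i$ general. Let $t_i$ be negative
for the chosen divisors (a single one in (i)) and positive for the others. For
divisible $k$ the sections of weight zero define a birational map of $F$. They have
no base points other than the chosen centres, and they attain equality along the
chosen divisors. So the new open cell meets the chosen divisors and no other $D_i$.
It meets all divisors of $U$ except, in (ii), the fibres over the $b_i$. This gives
(ii), and (i) follows from (\ref{ring}).
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{An isolated source}

In this subsection $U$ is of type (a), (b) or (c), and the cone need not be
balanced. The form $\vartheta$ defines a contact structure on
$P=(U\setminus0)/\C^*$.

In types (a) and (b), $P=\P^3$, and the contact plane at $c$ is $c^\perp$. We write
$l_c$ for a linear equation of this plane. The Legendrian lines through $c$ are the
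lines through $c$ in $c^\perp$, and these are the only Legendrian curves in that
plane. Suppose $\sigma=dl_0\wedge dl_3+dl_1\wedge dl_2$ and put $s_i=l_i/l_0$. A
smooth Legendrian branch tangent to the $s_1$-axis at the origin has the form
\begin{equation}\label{branch}
s_2=3\kappa s_1^2+O(s_1^3),\qquad s_3=-\kappa s_1^3+O(s_1^4).
\end{equation}

In type (c) let $u=(u_1,u_2)$ and $w=(w_1,w_2)$ be dual coordinates of weights
$\frac12$ and $\frac32$. Then $P=\P(1,1,3,3)$. Put $\Lambda_\infty=\{u=0\}$. Its
complement is an affine bundle over $\P^1$.

The stabilizers of $\C^*$ on $U\setminus0$ have order 1 in type (a) and 2 in type
(b). In type (c) they have order 3 over $\Lambda_\infty$ and order 1 elsewhere.

Let $D$ be a boundary divisor. To study $\ord_D$ we delete the others. Now the rank
is one and $D$ misses $F$, so $D$ is ample and $X\setminus D=U$. Let $Q$ be the
fixed component whose attracting cell is dense in $D$. At a general point $q\in Q$
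there are coordinates $x,y,z,p$ with $\sigma=dx\wedge dy+dz\wedge dp$ and
$D=\{x=0\}$. Their weights are
$$-\e,\quad 2+\e,\quad\alpha,\quad2-\alpha,\qquad
\text{where }\e>0,\ \alpha\in\{0,\tfrac12,1\}.$$
Here $Q$ is a curve if $\alpha=0$, and a point otherwise. The stabilizer along the
$x$-axis has order $\e$ if $q$ is smooth and $2\e$ if $q$ is a half-point. The
orbits which leave $Q$ in this direction form a point or a Legendrian curve in $P$,
called the {\em centre} of $D$.

For small $x_0\ne0$ the slice $\{x=x_0\}$ is a local chart of $P$ at the centre. On
it
\begin{equation}\label{contact}
\vartheta=-\e x_0\,dy+\alpha z\,dp-(2-\alpha)p\,dz.
\end{equation}
Let $f\in\C[U]$ have weight $k$, and let $\wt f$ be the least weight of a monomial
in $y,z,p$ in its expansion on the slice. The exponent of $x$ accompanying each
monomial is determined by $k$. Therefore
\begin{equation}\label{order}
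\e\ord_Df=\wt f-k.
\end{equation}

\begin{lem}\label{curvecentre}
Suppose the centre of $D$ is a curve $\Lambda$, and let $f\in R_k$.
\begin{itemize}
\item[(i)] $D$ is determined by $\Lambda$.
\item[(ii)] $f$ has multiplicity at least $k/(2+\e)$ along $\Lambda$.
\item[(iii)] If $\Lambda\ne\Lambda_\infty$, then $f$ vanishes to order at least
$k/2$ on a Legendrian arc through a general point of $\Lambda$. For
$\Lambda=\Lambda_\infty$ this holds on the Legendrian arcs $(u,w)=(tu_0,w_0)$ with
$w_0$ general.
\end{itemize}
\end{lem}

\begin{proof}
We have $\Lambda=\{y=p=0\}$, and $\e$ is the order of the stabilizer along
$\Lambda$. By (\ref{contact}), $dy$ is a multiple of $\vartheta$ along $\Lambda$. So
$y$ is determined up to a unit and a multiple of $p^2$. For $\e\le2$ such changes
preserve $\wt$. For $\e=3$ they are equivariant under the stabilizer $\Z/3$. This
forces the coefficient of $p^2$ to vanish on $\Lambda$, and again $\wt$ is
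preserved. This proves (i), and (ii) is clear from (\ref{order}).

On a Legendrian arc $p=O(t)$ and $y=O(t^2)$, which gives (iii) for $\e\le2$. On the
arcs at $\Lambda_\infty$ the invariant coordinate $z$ is a function of $t^3$. So
$y=O(t^4)$, and (iii) holds there too.
\end{proof}

\begin{prop}\label{types}
A boundary divisor is of one of the following kinds.
\begin{itemize}
\item In type (a) it is a {\em line divisor}, whose centre is a line, or a
{\em flag divisor}, whose centre is a point and which has $\e=\alpha=\frac12$.
\item In type (b) its centre is a line or a twisted cubic.
\item In type (c) its centre is a point, the curve $\Lambda_\infty$, or a section
$w=dg(u)$ with $g$ a binary quartic.
\end{itemize}
If two boundary divisors have curves as their centres, then the type is (a) or (b)
and the centres are two lines which meet.
\end{prop}

\begin{proof}
We begin with $P=\P^3$. Call a line {\em exceptional} if it carries distinct points
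$c_i$ and numbers $m_i$ with $\sum m_i\ge1$ such that, on the line, every
$f\in R_k$ vanishes at $c_i$ to order at least $m_ik$. By \ref{finite} there are
finitely many exceptional lines.

Suppose the centre is a point $c$. In type (a) the stabilizers allow
$(\e,\alpha)=(1,1)$ or $(\frac12,\frac12)$. In type (b) they allow $(1,1)$ at a
half-point or $(2,1)$ at a smooth point. The last is impossible, because
$-1\in\C^*$ acts trivially on $X$. If $(\e,\alpha)=(1,1)$, then (\ref{contact})
gives $y=O(t^3)$ on any Legendrian arc through $c$. So all Legendrian lines through
$c$ are exceptional, which is impossible.

Suppose the centre is a curve $\Lambda$ which is not a line. It is then not planar.
In type (a), $\e=1$, and on a general tangent line $p=O(t^2)$ and $y=O(t^3)$. So
all these lines are exceptional, a contradiction. In type (b), for general
$c\in\Lambda$ the plane $c^\perp$ meets $\Lambda$ at $c$ with multiplicity three.
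If $\deg\Lambda>3$, it meets $\Lambda$ at another point $c'$. This point moves with
$c$, since $\Lambda$ is not planar. By \ref{curvecentre}(iii) the lines $cc'$ are
exceptional. Hence $\Lambda$ is a twisted cubic.

Let $\Lambda,\Lambda'$ be the centres of two boundary divisors; they are distinct by
\ref{curvecentre}(i). If $\Lambda$ is a twisted cubic, or if they are skew lines,
join a general $c\in\Lambda$ to a point of $c^\perp\cap\Lambda'$. As before this
gives infinitely many exceptional lines.

Now consider type (c). A curve centre other than $\Lambda_\infty$ has $\e=1$. All
orbits leaving $Q$ then have stabilizers of order at most two. So the centre misses
$\Lambda_\infty$ and is finite over $\P^1$. Suppose that all such centres together
have degree at least two over $\P^1$. Then a general plane $\{u=u_0\}\subset V$
contains two points lying over them. On the line joining these points, $f\in R_k$
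has degree at most $2k/3$, and it vanishes to order at least $k/3$ at both. So
$R_k$ restricts to a space of dimension at most one. As $u_0$ varies, this
contradicts \ref{finite}.

Thus there is at most one such centre, and it is a section. Being Legendrian, it is
$w=dg(u)$, and a graded symplectic automorphism of $U$ moves it to $w=0$. Suppose
$\Lambda_\infty$ is a centre as well. On a general Lagrangian plane
$\{(su_0,tw_0)\}$, an element of $R_k$ is a sum of monomials $s^at^b$ with
$a+3b=2k$. By \ref{curvecentre}(iii) we have $a,b\ge k/2$. So at most one monomial
occurs, again contradicting \ref{finite}.
\end{proof}

In type (a) we attach a Legendrian line $\ell$ to each boundary divisor $D$. For a
line divisor it is the centre. For a flag divisor with centre $c$ it is the tangent
at $c$ to the Legendrian branch $\{y=p=0\}$. Formulas (\ref{branch}) and
(\ref{order}) give the following.

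\begin{lem}\label{linear}
In type (a) a linear form is regular along $D$ if and only if it vanishes on
$\ell$. If $D$ is a line divisor, every quadric containing $\ell$ is regular along
$D$. If $D$ is a flag divisor, then $\wt l_c\ge\frac32$, so $l_c\,l$ is regular
along $D$ for every linear form $l$ with $l(c)=0$. \qed
\end{lem}

Note that if $l(c)=0$, then $\{l_c,l\}=0$, so the Hamiltonian $l_c\,l$ is
nilpotent.

\begin{cor}\label{typeb}
If a balanced cone has a model of type (b), then $r=1$ and the centre is a twisted
cubic.
\end{cor}

\begin{proof}
Otherwise all centres are lines, and they meet pairwise. If $r=1$, the products of
equations of the line form a $G$-invariant space of commuting nilpotent elements of
$R_2$. If $r>1$, the lines have a common point $o$, since Legendrian lines in a
plane are concurrent. Then $l_o^2$ spans such a space.
\end{proof}

\subsection{Rank one}

\begin{lem}\label{typee}
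If a model has type (e), then either $F=\P^2$ and $r=0$, or the cone also has a
model of type (b).
\end{lem}

\begin{proof}
The surface $F$ has no morphism onto a curve. Indeed, covectors pulled back from
the base would give complete curves sweeping out a threefold in $T^*F$. Run the
minimal model program on $F$. Each step contracts the image of a $(-1)$-curve
meeting at most one $(-2)$-curve of the minimal resolution. So it is the inverse of
a blow-up of a smooth point with weights $(1,1)$ or $(1,2)$. It ends with a del Pezzo
surface of Picard number one with only $A_1$ points. By \cite{MZ} this is $\P^2$ or
$\P(1,1,2)$.

Suppose it ends with $\P^2$ and $F\ne\P^2$. The last step has weights $(1,2)$,
because $F$ has no fibration. The corresponding blow-up of $\P^2$ also contracts to
$\P(1,1,2)$. So either $F=\P^2$, or $F$ has a birational morphism to $\P(1,1,2)$. If
$r>0$, we may assume the latter by \ref{cross}(i).

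In that case $U$ contains $T^*\P(1,1,2)$ up to codimension two. Use the coordinates
of Example 1, with $x_1,x_2,x_3$ of degrees $1,1,2$. The $x_i$ have weight 0 and the
$y_i$ have weight 2. The chart $y_3\ne0$ is $V/\pm1$ with all weights 1, and
\ref{newcell} applies.
\end{proof}

\begin{prop}\label{rankone}
Theorem \ref{main} holds for points of rank one, with $Y_1$, $Y_2$ or $Y_4$.
\end{prop}

\begin{proof}
By \ref{balanced} we may take a balanced cone. By (\ref{ring}), $r=1$ if $F$ is a
point and $r=0$ otherwise.

Type (a) is impossible, because \ref{linear} gives $R_1\ne0$. In type (d), the
sections of the ordinary line bundle $N^2\subset S^2\cE$, which has positive degree,
form a nonzero $G$-invariant space of commuting nilpotent Hamiltonians. So this type
is impossible too. By \ref{typee} and \ref{typeb}, types (b) and (e) give either
$R=\C[T^*\P^2]$ or a divisor centred on a Legendrian twisted cubic. Such a cubic is
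unique up to $Sp(V)$.

In type (c) the functions of weight one on $U$ are the quadrics in $u$, a space of
dimension three. If the centre is $\Lambda_\infty$, they are all regular along $D$.
If it is a point, regularity imposes at most two conditions, since only the monomials
$1$ and $z$ can have weight less than one. As $R_1=0$, the centre is a section, and
we may take it to be $w=0$.

By (\ref{ring}) and \ref{curvecentre}(i) there are thus at most three possibilities
for $R$. The vertices of $Y_1,Y_2,Y_4$ have rank one and are distinguished by their
exceptional loci. So they account for all three.
\end{proof}

\subsection{Reduction to two cases}

\begin{prop}\label{two}
A balanced cone of rank at least two satisfies one of the following.
\begin{itemize}
\item[(I)] It has a model of type (a).
\item[(II)] Every model has type (d), with exactly one orbifold point on $F$ and with
$\deg N=\frac12$.
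\end{itemize}
\end{prop}

\begin{proof}
Types (b) and (e) are excluded by \ref{typeb} and \ref{typee}.

Suppose there is a model of type (c). By \ref{types} some boundary divisor has a
point as its centre. Delete the others. We get a cone of rank one whose model has a
half-point. It is not $Y_4$, because a one-parameter group preserving a twisted cubic
has weights in arithmetic progression. So it is $Y_2$, graded as in \ref{toric}.

The weights on $\P(1,1,2)$ at its vertex are $\frac12$ and $\frac32$, since equal
weights would make $Q$ a curve. We may thus give $x_1,x_2,x_3$ the weights
$\frac12,\frac32,0$, and $y_1,y_2,y_3$ the weights $\frac32,\frac12,2$. The chart
$y_2\ne0$ is then $V$ with all weights 1. By \ref{newcell}, case (I) holds.

Suppose there is a model of type (d), and delete all boundary divisors. By
\ref{rankone}, $F$ has at most one orbifold point. So $\Tot(N)$ is $\P(1,m,d)$ minus a
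point, where $m\le2$ and $d=m\deg N$ is prime to $m$. Then $T^*\P(1,m,d)$ is a model
of the new cone, and \ref{same} gives $d\le2$. If $m=2$, then $\deg N=\frac12$. If
$m=1$, the $x_i$ have weights $0,0,1$, and the chart $y_3\ne0$ has type (a) for $d=1$
and type (c) for $d=2$. By \ref{newcell} and the previous paragraphs, this leads to
(I).
\end{proof}

In case (II) choose a coordinate $t$ on $F$ with the orbifold point at $\infty$. By
\ref{cross}(ii), a boundary divisor with centre $b$ gives a second bundle $\cE'$,
which equals $\cE$ away from $b$. By (\ref{liouville}) this bundle determines the
divisor, and $\cE'\ne\cE$.

\begin{lem}\label{notinfty}
In case (II) no boundary divisor has centre $\infty$.
\end{lem}

\begin{proof}
Otherwise both $\cE$ and $\cE'$ have an orbifold point at $b=\infty$. By the theory
of elementary divisors, on a Zariski neighbourhood of $b$ we have
$\cE=L\oplus L^{-1}$ and $\cE'=L(-jb)\oplus L^{-1}(jb)$, with an integer $j\ne0$. Over
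this neighbourhood the two open cells are the cotangent bundles of the total spaces
of $L$ and $L(-jb)$. These are open in the toric surfaces with rays $(0,1),(2,1)$ and
$(0,1),(2,1+2j)$.

Delete the other boundary divisors and the fibres outside the neighbourhood. We get
a neighbourhood of the vertex of $Y\big((0,1),(2,1),(2,1+2j)\big)$. Its
$\Q$-factorial small modifications have a point of order $4|j|$. This contradicts
\ref{delete}.
\end{proof}

\begin{lem}\label{conics}
In case (II), let $\cE'$ be obtained from $\cE$ by \ref{cross}(ii) at the points
$b_1,\dots,b_s$. Let $N\subset\cE$ and $N'\subset\cE'$ be the line subbundles of
degree $\frac12$. Then either $N=N'$ at the generic point, or the saturations of $N$
in $\cE'$ and of $N'$ in $\cE$ both have degree $-\frac12$.
\end{lem}

\begin{proof}
For general $\tau\in\C$ consider the double cover $C=\P^1\to F$ given by
$t=u^2+\tau$. As a map of orbifolds it is ramified only at $u=0$. Choose a preimage
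$u_i=\sqrt{b_i-\tau}$ of each $b_i$. Let $\cE_\tau$ be the symplectic bundle on $C$
which is the pull-back of $\cE'$ near the $u_i$ and of $\cE$ elsewhere.

A line $L$ in the generic fibre of $\cE$ has degrees $d,d'\in\frac12+\Z$ in $\cE$ and
$\cE'$. Both are at most $\frac12$, with equality only for $N$ and $N'$ respectively.
The pull-back of $L$ has degree $d+d'$ in $\cE_\tau$.

For $v\in H^0(\cE_\tau)$ put $B(v)=\sigma(v,\dot v)|_{u=0}$, where the derivative is
taken in a symplectic frame pulled back from $F$. Suppose $v\ne0$ and $B(v)=0$. By
(\ref{liouville}), the equation $\vartheta=0$ determines a lift of $v$ to $U$, and to
$U'$ near the $u_i$. The condition $B(v)=0$ makes this lift regular at $u=0$. So every
function of $R$ is regular on $C$, hence constant, and the lift lies in $E$.

The image of $E\cap U$ in the ruled surface $\P(\cE)$ has dimension at most one. So
$v$ maps $C$ onto one of finitely many curves, which do not depend on $\tau$. For
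general $\tau$ none of them is a bisection branched over $\tau$. Hence $v$ spans the
pull-back of a line $L$ from a fixed finite set.

If $\cE_\tau$ is not trivial, take a section $v\ne0$ vanishing at $u=0$. Then
$d+d'>0$, so $L=N=N'$.

If $\cE_\tau$ is trivial, $B$ is a binary quadratic form. Let $v\ne0$ be a zero of
$B$. Then $d+d'=0$. Write $v=\psi(u)\bar v(t)$, where $\bar v$ is a frame of
$L\cap\cE$ over the affine line. Up to a constant, $\psi=\prod(u-u_i)^{j_i}$ with
$\sum j_i=d-d'=\pm1$. Hence $\dot\psi(0)\ne0$ for general $\tau$. For a section $v_1$
independent of $v$, the function $\sigma(v,v_1)$ is a nonzero constant. So at $u=0$
$$\sigma(v,\dot v_1)+\sigma(v_1,\dot v)=2\sigma(v_1,\dot v)
=2\dot\psi(0)\,\sigma(v_1,\bar v)\ne0.$$
Thus $B$ has two distinct null lines. They give two lines $L$ with
$\{d,d'\}=\{\frac12,-\frac12\}$. One of these must be $N$ and the other $N'$.
\end{proof}

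\subsection{Rank two}

\begin{lem}\label{noa}
A balanced cone of rank two has no model of type (a).
\end{lem}

\begin{proof}
Since $R_1=0$, the lines $\ell_1,\ell_2$ of the two boundary divisors are skew. By
\ref{types} we may assume that $D_1$ is a flag divisor, with centre $c_1$. If $D_2$ is
a line divisor, let $l$ be an equation of the plane spanned by $c_1$ and $\ell_2$. If
$D_2$ is a flag divisor with centre $c_2\in c_1^\perp$, let $l=l_{c_2}$. In both
cases $l_{c_1}l\in R_2$ by \ref{linear}. It is nilpotent and spans a $G$-invariant
line, a contradiction.

So both are flag divisors and $c_2\notin c_1^\perp$. Choose coordinates with
$\sigma=dl_0\wedge dl_3+dl_1\wedge dl_2$ and
$$c_1=[1:0:0:0],\quad \ell_1=\{l_2=l_3=0\},\quad
c_2=[0:0:0:1],\quad \ell_2=\{l_0=l_1=0\}.$$
Let $\kappa$ be the coefficient in (\ref{branch}) of the branch $\{y=p=0\}$ of $D_1$.
Define $\kappa'$ in the same way for $D_2$, exchanging $l_i$ and $l_{3-i}$. The
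equation
$$\kappa\kappa'\lambda^3+\lambda+2=0$$
has a root $\lambda\ne0,-3$: either $\lambda=-2$ is its only root, or its three roots
have sum zero. For nonzero $a_0,\dots,a_3$ with $a_1a_2=\lambda a_0a_3$, define
$\gamma:\C^*\to V$ by
\begin{align*}
l_0&=a_0t^{-2}-\kappa'a_2^3a_3^{-2}t^{-1},&
l_1&=a_1t^{-1}+3\kappa'a_2^2a_3^{-1},\\
l_3&=a_3t^2-\kappa a_1^3a_0^{-2}t,&
l_2&=a_2t+3\kappa a_1^2a_0^{-1}.
\end{align*}
The residue of $\gamma^*\vartheta$ at $t=0$ is
$2a_0a_3(2+\lambda+\kappa\kappa'\lambda^3)=0$.

We claim that every $f\in R_k$ is bounded on $\gamma$ near $t=0$. Write
$\gamma=\nu\gamma_0$, where $\gamma_0$ lies in the slice of $D_1$ and the scalar $\nu$
has a double pole. Along the curve,
$$s_1=O(t),\qquad s_2-3\kappa s_1^2=O(t^3),\qquad s_3+\kappa s_1^3=O(t^4).$$
Now $y$ and $p$ vanish on the branch (\ref{branch}), and $dy$ is proportional to
$ds_3$ at $c_1$. So on $\gamma_0$ we have $z=O(t)$, $p=O(t^3)$ and $y=O(t^4)$. In
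(\ref{contact}) the terms $t^3dt$ of $\frac12z\,dp$ and $\frac32p\,dz$ cancel. Since
$\gamma^*\vartheta=\nu^2\gamma_0^*\vartheta$ has no residue, it follows that
$y=O(t^5)$. By (\ref{order}), $f(\gamma_0)=O(t^{2k})$, which proves the claim.

By symmetry $f$ is also bounded near $t=\infty$. So all of $R$ is constant on
$\gamma$. On the other hand, $1-18\kappa\kappa'\lambda-3\kappa\kappa'\lambda^2
=4(\lambda+3)^2/\lambda^2$, and expanding $l_0l_2-3\kappa l_1^2$ gives
$$\lim_{t\to0}\frac{s_2-3\kappa s_1^2}{s_1^3}
=\frac{4(\lambda+3)^2}{\lambda^2}\cdot\frac{a_0^2a_2}{a_1^3}.$$
This takes infinitely many values. So the $\gamma$ project to infinitely many curves
in $\P^3$, contradicting \ref{finite}.
\end{proof}

\begin{prop}\label{ranktwo}
Theorem \ref{main} holds for points of rank two, with $Y_3$.
\end{prop}

\begin{proof}
Take a balanced cone. By \ref{two} and \ref{noa} we are in case (II). There is one
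boundary divisor, and by \ref{notinfty} we may place its centre $b$ at $t=0$.

Suppose $N=N'$ generically. They agree away from $b$ and have the same degree, so
they are equal. Their nonzero section then lies in $R_1$, a contradiction. So by
\ref{conics} the two lines split both bundles:
$$\cE=N\oplus N^{-1},\qquad \cE'=N(-b)\oplus N^{-1}(b).$$
These data are unique up to isomorphism, and they determine $R$ by (\ref{ring}). Hence
there is at most one germ of rank two. The vertex of $Y_3$ is one.
\end{proof}

\subsection{Higher rank}

It remains to exclude rank at least three. By \ref{two}, (\ref{ring}) and
\ref{delete}, a cone of higher rank gives one of rank three. By \ref{balanced} we may
then assume that $Y$ is balanced of rank three. Deleting any one boundary divisor
gives $Y_3$, graded as in \ref{toric}.

\begin{lem}
Case (I) does not occur in rank three.
\end{lem}

\begin{proof}
We first describe a model of $Y_3$ of type (a). Exchanging $x_i$ and $y_i$ changes the
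sign of $v_i$. After such exchanges and a renumbering, the open cell is
$\{x_3x_4\ne0\}$, the vectors $v_1,v_2$ form a basis of $\Z^2$, and the boundary
divisors are $\{x_3=0\}$ and $\{x_4=0\}$. We may arrange that $v_3=-av_1-bv_2$ with
$a,b>0$. Deleting $\{x_4=0\}$ gives $T^*\P(a,b,1)$, and the line of $\{x_3=0\}$ is
$\{y_1=y_2=0\}$.

This is a line divisor if $a=b=1$. Otherwise it is a flag divisor and
$\{a,b\}=\{1,2\}$. In that case all the other determinants are $\pm1$, so
$v_4=\pm(v_1+v_2)$. Hence $\{x_4=0\}$ is a line divisor, and the two lines are equal
or skew. Moreover, at the other smooth fixed point of $\P(1,2,1)$ the tangent weights
are $-1,-1$ and the normal weights are $3,3$. So a function of weight $k$ has
multiplicity at least $k/3$ along the line of the flag divisor. For a line divisor the
same bound is \ref{curvecentre}(ii).

Now return to rank three. By the above, at most one $D_i$ is a flag divisor. So we may
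take $D_1,D_2$ to be line divisors. Their lines meet in a point $o$ and span the plane
$o^\perp$. Since $R_1=0$, the line $\ell_3$ does not lie in this plane. So it cannot
meet both $\ell_1$ and $\ell_2$, and by \ref{types} $D_3$ is a flag divisor. Then
$\ell_3$ is skew to both lines, and it meets $o^\perp$ in a point $e$ outside them.

On a general line through $e$ in $o^\perp$, every $f\in R_k$ has three zeros of order
at least $k/3$. This contradicts \ref{finite}.
\end{proof}

\begin{lem}
Case (II) does not occur in rank three.
\end{lem}

\begin{proof}
Consider bundles $\cE,\cE'$ which differ by one boundary divisor, with centre $b$, and
delete the other boundary divisor. By \ref{toric} a two-dimensional torus acts on the
resulting cone by graded symplectic automorphisms. A subtorus of positive dimension
acts trivially on $F$, and its eigenlines split both bundles. So
$\cE'=N(jb)\oplus N^{-1}(-jb)$ with $j\ne0$. Since $|\frac12+j|=\frac12$, we have
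$j=-1$.

Suppose the two boundary divisors have distinct centres. Apply \ref{cross}(ii) to both
at once. The saturation of $N$ in the new bundle has degree $-\frac32$. This
contradicts \ref{conics}.

So they have the same centre, say $t=0$. We get three bundles $\cE_1,\cE_2,\cE_3$,
which agree elsewhere. Let $e_i$ be a nonzero section of $\cE_i$; it vanishes only at
$\infty$. By the first paragraph, $e_i,te_j$ is a frame of $\cE_i$ over the affine line
for every $j\ne i$. So $t\,\sigma(e_i,e_j)$ is a nonzero constant, and after rescaling
$e_1+e_2+e_3=0$. The cyclic permutation of the $e_i$ is therefore symplectic, and it
permutes the three bundles.

Delete the fibre over $\infty$, and let $Y'$ be the affine variety given by
\ref{delete}. Its class group is generated by the three divisors over $t=0$, with the
single relation that their sum is zero. There is a symplectic $\C^*$-action on $Y'$ in
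which $t$ has weight 2 and the $e_i$ have weight $-1$. Combine it with the square of the
original action. The coordinates $t,\xi,e_1,te_2$ then have weights $2,2,1,3$, so
$\C[Y']$ is positively graded. By \cite{Fl} its vertex has rank two, and by
\ref{ranktwo} it is isomorphic to the vertex of $Y_3$.

The cyclic permutation acts on the plane $\Cl(Y')\otimes{\mathbb R}$ as a rotation of
order three. So it permutes the chambers freely. But $Y_3$ has eight chambers, a
contradiction.
\end{proof}

Together with \ref{rankone} and \ref{ranktwo}, these two lemmas prove Theorem
\ref{main}.

\end{document}
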